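# ON UNIVERSAL ESTIMATES FOR CONDITIONAL DISTRIBUTIONS OF STATIONARY PROCESSES AND FIELDS

Claude

*Autonomous unpublished manuscript*

Let $\{X_n\}$ be a stationary ergodic process whose law is unknown. Ornstein proved that the conditional distribution of $X_0$ given the past can be estimated from one sample path. We determine all sets $C$ of times that can take the place of the past. The conditional distribution of $X_0$ given $\{X_n:n\in C\}$ has a universal estimator based on these variables if and only if every finite subset of $C\cup\{0\}$ has a translate inside $C$. The same criterion holds for random fields on every countably infinite group. For time series, if $C$ is infinite and the criterion fails, no universal estimator exists even when the process is binary and the whole sample path may be used. We extend this to groups, and show that all conditional distributions can be estimated exactly when the group has Kazhdan's property (T). We also treat the residual waiting time, with no moment condition, and characterize the $\sigma$-compact families of laws that admit a universal estimator.

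*AMS 2020 subject classifications.* 60G25, 60G10, 62M40, 37A15.

*Key words and phrases.* Prediction theory, universal estimation, stationary random fields, property (T).

## 1. Introduction.

Prediction, interpolation and filtering of a stationary process $\{X_n\}$ are instances of one problem. There are two sets of times, $C$ and $T$, and one wants the conditional distribution of $X_T=(X_n)_{n\in T}$ given $X_C$. When the law of the process is unknown, this distribution must be learned from the sample. An estimator is called universal if it converges to the right value for every stationary ergodic process. In this paper we find the pairs $(C,T)$ for which a universal estimator exists.

The question goes back to Cover [9], who posed it with $C$ the past and $T=\{0\}$. In his static, or backward, problem the present is fixed and more and more of the past is revealed. Ornstein [20] solved it for finite alphabets, Algoet [1, 2] treated general alphabets, unbounded variables and side information, and Morvai, Yakowitz and Györfi [18] found a much simpler estimator. In the dynamic, or forward, problem the present moves with the data. There Bailey [3] showed that almost sure convergence at all times is impossible, and one settles for a set of times of density one or for stopping times (see the survey [15]). Morvai and Weiss [16, 17] studied in this way the residual waiting time to the next zero of a binary process, a quantity which depends on the whole future.

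All of these results condition on the complete past, and much less is known about other sets. If $C$ is finite and the alphabet is countable, the ergodic theorem supplies an estimator. For real values and $C=\{-1\}$, Györfi, Morvai and Yakowitz [11] showed that partitioning estimates can fail, and Nobel [19] proved that the regression function of an ergodic pair process has no universal estimator. One exists under a known Lipschitz bound [24]. Two-sided conditioning has been studied in connection with erasure entropy [25]. For isomorphism invariants the boundary of universal estimation is known, since Ornstein and Weiss [21] proved that entropy is essentially the only one that can be estimated. To our knowledge no such boundary has been found for conditional distributions.

The boundary turns out to be combinatorial. Suppose that every finite subset of $C\cup T$ has a translate inside $C$. Then we give an explicit universal estimator which reads only $X_C$. It uses no ergodic theorem, the set $C$ may have density zero, and time may be replaced by any countable group.

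Our main negative result says that when this condition fails, additional data do not help. A complete sample path determines the law of an ergodic process, and with it every conditional distribution. Nevertheless, if $X_C$ can take uncountably many values, no sequence of finite computations on that path converges to the right answer for all processes. For example, the conditional distribution of a binary $X_0$ given the past at even times can be estimated, while the one given the past at odd times cannot. For a pair of binary processes, the filter $P(X_0=1\mid Y_0,Y_{-1},\dots)$ cannot be estimated even by an observer who sees both processes. For random fields there is one exception, which occurs when the group has property (T).

We then return to the dynamic problem and to the residual waiting time. Finally we show that the mechanism behind the positive result does not depend on stationarity. For any $\sigma$-compact family of laws, a universal estimator exists as soon as no two mixtures of these laws disagree about the quantity to be estimated.

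## 2. Results.

Let $G$ be a countably infinite group with identity $e$, let $I$ be a nonempty finite set of *tracks*, and put $V=G\times I$. The group acts on the *sites* $v\in V$ by $g(h,i)=(gh,i)$. For $v=(h,i)$ we write $\bar v=h$, and for $B\subset V$ we write $\bar B=\{\bar v:v\in B\}$. A single time series corresponds to $V=G=\mathbb Z$, and a pair of time series to $V=\mathbb Z\times\{1,2\}$.

The alphabet $A$ is a standard Borel space with at least two points. The shifts on $A^V$ are given by $(\theta_gx)_v=x_{gv}$, so that $\theta_g\theta_h=\theta_{hg}$. A random field $X=(X_v)_{v\in V}$ is *stationary* if every $\theta_gX$ has the law of $X$. It is *ergodic* if, in addition, shift invariant events have probability $0$ or $1$.

A Borel function on $A^V$ is *local on* $B\subset V$ if it depends on finitely many coordinates, all of them in $B$. A *scheme on* $B$ is a sequence $\{h_n\}$ of real functions local on $B$. By repeating terms, a scheme can be slowed down to fit any order in which the sites of $B$ are revealed.

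Let $C,T\subset V$. We call $(C,T)$ *strongly estimable from* $B$ if for every bounded real $\varphi$ local on $T$ there is a scheme on $B$ such that, for every ergodic field,

$$\lim_{n\to\infty}h_n(X)=E(\varphi(X)\mid X_C)\qquad\text{almost surely.}\tag{1}$$

If only convergence in probability is required, we say *weakly estimable*.

A set $B$ is *finitely embeddable* in $C$ if for every finite $F\subset B$ there is a $g\in G$ with $gF\subset C$. This notion comes from combinatorial number theory; cf. [6].

THEOREM 1. *The following are equivalent:*

(a) *$C\cup T$ is finitely embeddable in $C$;*

(b) *$(C,T)$ is strongly estimable from $C$;*

(c) *$(C,T)$ is weakly estimable from $C$.*

*Moreover, suppose that* (a) *holds and that $\varphi_1,\varphi_2,\dots$ are real functions local on $T$. Then there is a scheme on $C$ which satisfies* (1) *for every stationary field such that $\varphi_k(X)\to\varphi(X)$ almost surely and $E\sup_k|\varphi_k(X)|<\infty$.*

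With one track and $T=\{e\}$, condition (a) holds for $C=G\setminus\{e\}$. Thus the conditional distribution at one site given all the others can be estimated on every group, amenable or not. The condition also holds for every nonempty subsemigroup, such as the past in $\mathbb Z$ or a cone in $\mathbb Z^d$, and for sets as thin as the positive integers whose decimal digits are all 0 or 1. It fails for the odd integers, the positive squares and the primes. If $C=\{n<0:n\not\equiv r \pmod{100}\}$, it holds exactly when $r\not\equiv0\pmod{100}$.

Next we allow the estimator to read the whole field, including $X_T$ itself. Recall that $G$ has *property* (T) if there are a finite symmetric set $K\subset G$ and an $\varepsilon>0$ such that

$$\max_{g\in K}\|\pi(g)f-f\|\ge\varepsilon\|f\|\tag{2}$$

for every vector $f$ in every unitary representation $\pi$ without nonzero invariant vectors. By the Delorme–Guichardet theorem ([4], Theorem 2.12.4), a countable group without property (T) acts by affine isometries on a real Hilbert space in such a way that the orbit $b(g)=g\cdot0$ is unbounded. If the action can be chosen with $\|b(g)\|\to\infty$ as $g$ leaves finite sets, $G$ has the *Haagerup property*. All countable amenable groups, in particular $\mathbb Z^d$, and all countable free groups have it [7].

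THEOREM 2. *Assume that $A$ is infinite or that $G$ has the Haagerup property. Then $(C,T)$ is strongly estimable from $V$ if at least one of the following holds:*

(i) *$C\cup T$ is finitely embeddable in $C$;*

(ii) *$A^C$ is finite or countable;*

(iii) *$G$ has property* (T).

*If none of them holds, then $(C,T)$ is not even weakly estimable from $V$.*

The assumption in the first sentence is used only for the negative statement. For finite $A$, the proof of that statement needs just an isometric action with $b$ unbounded on $\bar C$. We do not know the answer for a finite alphabet when there is no such action. The following consequence holds without restriction.

COROLLARY. *For any alphabet, $G$ has property* (T) *if and only if every pair $(C,T)$ is weakly, or equivalently every pair is strongly, estimable from $V$.*

For time series the same criterion governs the dynamic problem. Let $G=\mathbb Z$, let $X_m^n$ denote the coordinates with times in $[m,n]$, and suppose that all sites of $C$ have negative times. Write $C(n)$ for the part of $C$ with times in $[-n,-1]$.

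THEOREM 3. *In this setting the following are equivalent:*

(a) *condition* (i) *or condition* (ii) *holds;*

(b) *$(C,T)$ is strongly estimable from the sites with negative times;*

(c) *for every bounded real $\varphi$ local on $T$ there are Borel functions $f_n$ such that, for every ergodic process, almost surely*

$$f_n(X_0^{n-1})-E(\varphi(\theta_nX)\mid X_{n+C(n)})\to0$$

*along a set of $n$ of density one, which may depend on the sample.*

For real values and $C=\{-N,\dots,-1\}$, $T=\{0\}$, neither (i) nor (ii) holds. Hence no estimator at all solves the static autoregression problem of [11]; see the end of Section 5.

For a process with values in $\{0,1\}$, the residual waiting time is

$$\sigma=\sup\{l\ge0:X_1=\dots=X_l=1\}.$$

Its expectation may be infinite, even for a renewal process.

THEOREM 4. *Let $C$ be a set of nonpositive integers. If $C$ contains arbitrarily long intervals, then there is a scheme on $C$ such that, for every ergodic binary process with $P(X_0=0)>0$,*

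$$\lim_{n\to\infty}h_n(X)=E(\sigma\mid X_C)<\infty\qquad\text{almost surely.}$$

*Otherwise no scheme on $C$ converges to $E(\sigma\mid X_C)$ in probability for all these processes.*

In the last theorem there is no group. Let $A_1,A_2,\dots$ be finite sets, and let $Y$ and $Z=(Z_1,Z_2,\dots)$ be the coordinates on $[0,1]\times\prod_iA_i$. Let $\mathcal P$ be a family of laws on this space. A *mixture* is a law $\int P\,\pi(dP)$, where $\pi$ is a Borel probability measure on $\mathcal P$.

THEOREM 5. *If $\mathcal P$ is $\sigma$-compact in the weak topology, the following are equivalent:*

(a) *there are functions $h_n$ with $h_n(Z_1,\dots,Z_n)\to E_P(Y\mid Z)$ almost surely under every $P\in\mathcal P$;*

(b) *the same holds with convergence in probability;*

(c) *for any two mixtures $R,R'$, some Borel function of $Z$ is a version of both $E_R(Y\mid Z)$ and $E_{R'}(Y\mid Z)$.*

Some topological assumption is needed here. If $f$ is Borel but not of Baire class one, the point masses at the points $(f(z),z)$ satisfy (c) and not (b).

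## 3. Proof of Theorem 1.

As in [18], the estimator is an average of statistics each of which is nearly unbiased given everything that was used before it. The first lemma isolates this step.

LEMMA 1. *Let the $\sigma$-fields $\mathcal F_k$ increase to $\mathcal F$. Let $Y_k$ and $\hat Y_k$ be bounded in absolute value by $k^{1/4}$, let $\hat Y_k$ be $\mathcal F_k$-measurable, and assume that*

$$E|E(\hat Y_k-Y_k\mid\mathcal F_{k-1})|\le2^{-k}.\tag{3}$$

*Suppose that $B\in\bigcup_m\mathcal F_m$, that $Y_k\to Y$ almost surely on $B$, and that $E(1_B\sup_k|Y_k|)<\infty$. Then $n^{-1}\sum_{k=1}^n\hat Y_k\to E(Y1_B\mid\mathcal F)$ almost surely on $B$.*

PROOF. Write

$$\hat Y_k=[\hat Y_k-E(\hat Y_k\mid\mathcal F_{k-1})]+E(\hat Y_k-Y_k\mid\mathcal F_{k-1})+E(Y_k\mid\mathcal F_{k-1}).$$

The first terms are martingale differences with variances at most $k^{1/2}$. Since $\sum k^{-3/2}<\infty$, their averages tend to zero almost surely. The second terms tend to zero almost surely by (3).

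On $B$, the third term equals $E(Y_k1_B\mid\mathcal F_{k-1})$ for large $k$. It converges almost surely to $E(Y1_B\mid\mathcal F)$, because dominated convergence holds for conditional expectations along increasing $\sigma$-fields ([5], Theorem 2). $\square$

In [18] the unbiased statistic is read off at the last recurrence of the observed pattern. A general set $C$ does not allow one to scan consecutive translates for a recurrence. The next lemma provides a substitute.

LEMMA 2. *Assume* (a). *Let $Z$ be local on $C$ with at most $r$ values, let $Y$ be real and local on $T$ with finitely many values, and let $m\ge1$. Then there is a $\hat Y$ local on $C$, with finitely many values and $|\hat Y|\le\|Y\|_\infty$, such that for every stationary field*

$$E|E(\hat Y-Y\mid Z)|\le r\|Y\|_\infty/m.$$

PROOF. Let $F\subset C\cup T$ be a finite set on which both $Y$ and $Z$ are local. We first find $u_1,\dots,u_m\in G$ with

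$$u_j^{-1}u_iF\subset C\qquad\text{for }i<j.\tag{4}$$

Put $u_1=e$. Given $u_1,\dots,u_j$, the set $\bigcup_{i\le j}u_j^{-1}u_iF$ is a finite subset of $C\cup T$. Some $g$ maps it into $C$, and we put $u_{j+1}=u_jg^{-1}$.

For $1\le j\le m$, let $i$ be the largest index below $j$ such that $Z(\theta_{u_j^{-1}u_i}x)=Z(x)$, and define

$$\hat Y^{(j)}(x)=Y(\theta_{u_j^{-1}u_i}x).$$

If there is no such index, put $\hat Y^{(j)}(x)=0$. By (4) these functions are local on $C$. Let $\hat Y=m^{-1}\sum_j\hat Y^{(j)}$.

Put $z_i=Z(\theta_{u_i}X)$ and $y_i=Y(\theta_{u_i}X)$. Let $j'$ be the largest $i<j$ with $z_i=z_j$, and read $y_{j'}$ as $0$ if there is none. In the $j$th term we may replace $X$ by $\theta_{u_j}X$, by stationarity. Since $\theta_{u_j^{-1}u_i}\theta_{u_j}=\theta_{u_i}$, this gives

$$E[(Y-\hat Y)1_{\{Z=z\}}]=\frac1mE\sum_{j:z_j=z}(y_j-y_{j'}).$$

The sum telescopes, and is either zero or a single $y_j$. So the left side is at most $\|Y\|_\infty/m$ in absolute value. Summing over $z$ proves the lemma. $\square$

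Now assume (a). Choose finite sets $C_k$ increasing to $C$, and successively finer finite Borel partitions $\mathcal A_k$ of $A$ which generate its $\sigma$-field. Obtain $Y_k$ from $\varphi_k$ by truncating to $[-k^{1/4},k^{1/4}]$ and rounding toward zero to a multiple of $1/k$.

Let $Z_0$ be constant. Given $Z_{k-1}$, apply Lemma 2 to $Z_{k-1}$ and $Y_k$, with $m$ so large that the bound is at most $2^{-k}$, and call the result $\hat Y_k$. Let $Z_k$ record $Z_{k-1}$, $\hat Y_k$ and the $\mathcal A_k$-cells of the $x_v$, $v\in C_k$. It is local on $C$ and takes finitely many values. The estimator is

$$h_n=\frac1n\sum_{k=1}^n\hat Y_k.\tag{5}$$

None of these choices depends on the law of the field. The $\sigma$-fields $\mathcal F_k=\sigma(Z_k(X))$ increase to $\sigma(X_C)$, so Lemma 1, with $B$ the whole space, gives the last assertion of the theorem. Taking $\varphi_k=\varphi$ gives (b), which implies (c).

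For the converse we use a construction that will be needed twice more. Let $D\subset V$ be a finite set with no translate inside $C$, and put

$$N=\{g\ne e:gD\cap D\ne\varnothing\}.$$

This set is finite. Let $\omega_g$, $g\in G$, be independent fair bits. Call $g$ a *center* if $\omega_g=1$ and $\omega_{gn}=0$ for all $n\in N$. This has probability $\rho=2^{-|N|-1}$. The sets $gD$, with $g$ a center, are pairwise disjoint, and we call them *blocks*. A site that lies in no block is *free*. The probability that a site is free depends only on its track and is at least $2^{-|D|}$.

We now assign signs $S_v=\pm1$ to the sites in blocks, and write $S(F)=\prod_{v\in F}S_v$. Fix $d\in D$ and take independent fair signs $U_v$, independent of $\omega$. Given *parities* $s_g=\pm1$, put $S_v=U_v$ on $gD\setminus\{gd\}$ for each center $g$, and choose $S_{gd}$ so that $S(gD)=s_g$. Conditionally on $\omega$ and $s$, the following holds:

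$(*)$ *Different blocks are independent, and the signs on any proper subset of a block are independent and fair.*

By the choice of $D$, the intersection of a block with $C$ is always a proper subset of that block.

Suppose that (a) fails, and take such a $D$ inside $C\cup T$. Identify two points of $A$ with $\pm1$. Define fields $X^+$ and $X^-$ by $X_v=S_v$, using the parities $s\equiv1$ and $s\equiv-1$ respectively, and putting $S_v=U_v$ at free sites. Both are stationary and finitely dependent, hence ergodic.

By $(*)$, in both fields $X_C$ consists of independent fair signs, while

$$ES(D)=\pm P(D\text{ is a block})\ne0.$$

Let $\varphi=S(D\setminus C)$. A weakly consistent scheme on $C$ would have the same limit $f(X_C)$ for both fields. Then $ES(D)=E[f(X_C)S(D\cap C)]$ would be the same for both, which is false. Thus (c) fails, and Theorem 1 follows.

## 4. Proof of Theorem 2.

We begin with the positive statements. Case (i) is contained in Theorem 1. In the other two cases we may assume $|\varphi|\le1$.

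For a symmetric probability measure $m$ on $G$, put $Qf=\sum_gm(g)f\circ\theta_g$. Under any stationary law, $Q$ is a positive contraction of $L^1$ and of $L^\infty$, it is self-adjoint on $L^2$, and

$$\langle f-Qf,f\rangle=\tfrac12\sum_gm(g)\|f\circ\theta_g-f\|_2^2.\tag{6}$$

In case (ii), let $m$ have full support. By the Hopf–Dunford–Schwartz ergodic theorem (see [13], Section 1.7), for bounded $f$ the averages $n^{-1}\sum_{l<n}Q^lf$ converge almost surely to a function fixed by $Q$. By (6) and ergodicity this function is $Ef$.

These averages have the form $\sum_ga_n(g)f\circ\theta_g$. Replace $a_n$ by a finitely supported probability measure within $1/n$ of it in $\ell^1$, and call the resulting average $M_nf$. Then $M_nf\to Ef$ almost surely as well. Since $X_C$ takes countably many values, the ratio $M_n(\varphi1_{\{x_C=z\}})/M_n(1_{\{x_C=z\}})$, evaluated at $z=X_C$, satisfies (1). Here and below $0/0=0$.

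In case (iii), let $m$ be the average of the point mass at $e$ and the uniform measure on $K$. Then $Q$ is nonnegative definite. By (2) and (6), for every ergodic field its norm on functions of mean zero is at most $\kappa=1-\varepsilon^2/(4|K|)<1$.

Choose $Z_k$ local on $C$, with $r_k<\infty$ values, such that $\sigma(Z_k)$ increases to $\sigma(X_C)$. Choose $l_k$ with $r_k\kappa^{l_k}\le2^{-k}$, and put

$$\hat a_z=Q^{l_k}(\varphi1_{\{Z_k=z\}}),\qquad\hat p_z=Q^{l_k}1_{\{Z_k=z\}},\qquad h_k=\hat a_z/\hat p_z\ \text{ on }\{Z_k=z\}.$$

Let $a_z$ and $p_z$ be the expectations of $\hat a_z$ and $\hat p_z$. Both $\hat a_z-a_z$ and $\hat p_z-p_z$ have $L^2$ norm at most $\kappa^{l_k}\sqrt{p_z}$. On $\{Z_k=z\}$, with $p_z>0$, we have $|h_k|\le1$ and therefore

$$|h_k-a_z/p_z|\le(|\hat a_z-a_z|+|\hat p_z-p_z|)/p_z.$$

The Cauchy–Schwarz inequality gives $E|h_k-E(\varphi\mid Z_k)|\le2r_k\kappa^{l_k}\le2^{1-k}$. Martingale convergence now yields (1).

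For the rest of the proof assume that (i), (ii) and (iii) all fail. Fix a finite $D\subset C\cup T$ with no translate inside $C$, and keep the notation of Section 3. Fix an isometric action with $b$ unbounded. If $A$ is finite, then $C$ is infinite, and we require that $b$ be unbounded on $\bar C$.

We will hide a sign $\xi_0$ in the parities of the blocks, and let $X_C$ reveal only the products $\xi_0\xi_1,\xi_1\xi_2,\dots$ of more and more slowly varying signs. On a finite sample the later signs look like constants of the law. If they were constants, $\xi_0$ could be recovered from $X_C$, but in fact it is independent of $X_C$. The chain of products is modeled on the classical example showing that intersections and joins of $\sigma$-fields do not commute ([23], Section 4.12; see also [22]). The use of Gaussian fields to obtain almost invariant events goes back to Connes and Weiss [8]; cf. [10]. Defeating an estimator at successive scales is the method of [3, 16].

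*The fields.* Let $t_0,t_1,\dots$ be positive numbers, to be chosen later. Let $\xi_0,\xi_1,\dots$ be the signs of independent centered Gaussian fields on $G$, the $j$th having covariance $\exp(-t_j\|b(g)-b(g')\|^2)$. This kernel is positive definite and invariant under left translation. We have

$$E\xi_j(g)\xi_j(g')=\frac2\pi\arcsin\exp(-t_j\|b(g)-b(g')\|^2).\tag{7}$$

This correlation is nonnegative and at most the covariance, and it tends to 1 as $t_j\to0$. Put $\eta_j=\xi_{j-1}\xi_j$ for $j\ge1$.

Take independent labels $J_v$ with $P(J_v=j)=p_j=3\cdot4^{-j}$ for $j\ge1$. The families $\omega,U,J,\xi$ are independent. Fill the blocks using the parities $s_g=\xi_0(g)$, and put $S_v=\eta_{J_v}(\bar v)$ at each free site. Define

$$X_v=\begin{cases}S_v&\text{if $A$ is finite,}\\(S_v,J_v)&\text{if $A$ is countably infinite,}\\(S_v,\eta_1(\bar v),\eta_2(\bar v),\dots)&\text{if $A$ is uncountable.}\end{cases}$$

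In each case the set of values has a Borel embedding in $A$.

For $k\ge1$, define $X^{(k)}$ in the same way and from the same random variables, but replace each $\xi_j$, $j\ge k$, by the constant field $\xi_j(e)$. We write $S^{(k)}$ and $\eta_j^{(k)}$ for its ingredients, and note that $\eta_j^{(k)}(e)=\eta_j(e)$. Put $\zeta_k=(\xi_j(e))_{j\ge k}$. The joint law of $X^{(k)}$, $\xi_0,\dots,\xi_{k-1}$ and $\zeta_k$ depends only on $t_0,\dots,t_{k-1}$.

The field $X$ is ergodic. Indeed, take $g_n$ with $\|b(g_n)\|\to\infty$. For fixed $g,g'$,

$$\|b(g_ng')-b(g)\|\ge\|b(g_n)\|-\|b(g')\|-\|b(g)\|\to\infty.$$

Hence any finite set of coordinates of $(\omega,U,J,\xi)$ is asymptotically independent of its translate by $g_n$. Approximating by cylinder events, we see that an invariant event is independent of itself. So $(\omega,U,J,\xi)$ is ergodic, and $X$ is an equivariant function of it. The same argument shows that $X^{(k)}$ is ergodic conditionally on each value of $\zeta_k$.

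*Two correlations.* Changing the sign of all the $\xi_j$ at once preserves their law and leaves every $\eta_j$ unchanged. By $(*)$, the conditional law of $X_C$ given $(\omega,J,\xi)$ depends on $\xi$ only through the $\eta_j$. Therefore

$$E(\xi_0(e)\mid X_C)=0.\tag{8}$$

On the other hand, for every $k\ge1$,

$$E[S^{(k)}(D)\xi_0(e)]\ge\rho.\tag{9}$$

To see this, condition on $\omega$. If $D$ meets a block other than $D$, it meets it in a proper subset, since the two sets have the same size. The contribution is then zero by $(*)$. If all sites of $D$ are free, the contribution is zero by the change of signs. If $D=gD$ for a center $g$, the contribution is $E\xi_0(g)\xi_0(e)$. This is nonnegative by (7), and it equals 1 when $e$ is a center, which proves (9).

*Reading the products.* Put $\delta=\rho/20$.

LEMMA 3. *Let $j\ge1$, and let $t_l$ be given for $l\le j-2$. There are a finite set $C_j\subset C$ and a function $\hat\eta_j$, local on $C_j$ and with values $\pm1$, such that for all choices of the remaining $t_l$ and all $k\ge j$,*

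$$P\big(\hat\eta_j(X^{(k)})\ne\eta_j(e),\ \eta_j^{(k)}\text{ is constant on }\bar C_j\cup\{e\}\big)\le\delta2^{-j}.$$

PROOF. We omit the superscript $(k)$. If $A$ is uncountable, take any $c\in C$ and read $\eta_j(\bar c)$ from $X_c$.

Otherwise $C$ is infinite. Choose a track which contains infinitely many sites of $C$ and, if $A$ is finite, on whose sites in $C$ the map $c\mapsto b(\bar c)$ is unbounded. Let $q>0$ be the probability that a site of this track is free. The set $C_j$ will consist of $M$ sites of $C$ in this track. Let $\hat\eta_j$ be the sign of $R$, with value $1$ when $R=0$, where

$$R=\frac1M\sum_{c\in C_j}S_c1_{\{J_c=j\}}\quad(A\text{ infinite}),\qquad R=\frac1M\sum_{c\in C_j}S_c\quad(A\text{ finite}).$$

Given $\xi$, the summand at $c$ depends only on the variables $\omega,U,J$ whose group coordinate lies in the translate by $\bar c$ of a fixed finite set. So each summand is conditionally independent of all but at most $L$ summands, where $L$ depends only on $D$. It follows that

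$$E(R-E(R\mid\xi))^2\le L/M.$$

Put $a_l=M^{-1}\sum_{c\in C_j}\eta_l(\bar c)$. When $\eta_j$ is constant on $\bar C_j\cup\{e\}$ we have $a_j=\eta_j(e)$.

If $A$ is countably infinite, $(*)$ gives $E(R\mid\xi)=qp_ja_j$. Chebyshev's inequality then proves the lemma for large $M$.

If $A$ is finite, $(*)$ gives $E(R\mid\xi)=q\sum_lp_la_l$. The terms with $l>j$ contribute at most $qp_j/3$ in absolute value. For $l<j$, (7) and the independence of $\xi_{l-1}$ and $\xi_l$ give

$$Ea_l^2\le\frac1M+\max_{c\ne c'\in C_j}\exp(-t_{l-1}\|b(\bar c)-b(\bar c')\|^2).$$

Only the given parameters occur here. Since $b$ is unbounded on the available sites, we can choose $C_j$ so that the right side is at most $2/M$ for all $l<j$. Then, on the event that $a_j=\eta_j(e)$,

$$\eta_j(e)R\ge\tfrac23qp_j-\Delta,\qquad\text{where }\Delta=|R-E(R\mid\xi)|+\sum_{l<j}p_l|a_l|.$$

As $E\Delta\le(\sqrt L+\sqrt2)/\sqrt M$, Markov's inequality proves the lemma for large $M$. $\square$

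*The contradiction.* Let $\varphi=S(D\setminus C)$, regarded as a function local on $T$ with values $\pm1$. Suppose that a scheme $\{h_n\}$ on $V$ converges in probability to $E(\varphi\mid X_C)$ for every ergodic field. We may assume $|h_n|\le1$.

We proceed in stages $k=0,1,2,\dots$. At stage $k$ the numbers $t_0,\dots,t_{k-1}$ are known. First choose $C_{k+1}$ and $\hat\eta_{k+1}$ by Lemma 3. Next, if $k\ge1$, choose an index $n_k$ and a finite set $W_k\subset V$ as described below. Finally use (7) to choose $t_k>0$ so small that

$$P\big(\xi_k\text{ is not constant on }\{e\}\cup\bar C_1\cup\dots\cup\bar C_{k+1}\cup\bar W_1\cup\dots\cup\bar W_k\big)\le\delta2^{-k}.\tag{10}$$

To choose $n_k$, put

$$\hat\xi=\xi_k(e)\prod_{j=1}^k\hat\eta_j(X^{(k)}).$$

By (10) at the earlier stages, with probability at least $1-2\delta$ every $\eta_j^{(k)}$, $j\le k$, is constant on $\bar C_j\cup\{e\}$. Since $\xi_0=\xi_k\eta_1\cdots\eta_k$, Lemma 3 gives

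$$P(\hat\xi\ne\xi_0(e))\le3\delta.\tag{11}$$

Given $\zeta_k$, the field $X^{(k)}$ is ergodic, and $S^{(k)}(D\cap C)\hat\xi$ is a function of $X^{(k)}_C$. We apply the consistency of $h_n$ for each value of $\zeta_k$ and integrate. By (9) and (11),

$$\lim_{n\to\infty}E[h_n(X^{(k)})S^{(k)}(D\cap C)\hat\xi]=E[S^{(k)}(D)\hat\xi]\ge\rho-6\delta.$$

Using (11) once more, choose $n_k\ge k$ such that

$$E[h_{n_k}(X^{(k)})S^{(k)}(D\cap C)\xi_0(e)]\ge\rho-13\delta.\tag{12}$$

Let $W_k\supset D$ be a finite set on which $h_{n_k}$ is local. These choices depend only on the earlier stages, so the induction is well defined.

Now consider the field $X$ built from the whole sequence $t_0,t_1,\dots$. For $k\ge1$, (10) shows that $X$ and $X^{(k)}$ agree on $W_k$ outside an event of probability at most $\sum_{j\ge k}\delta2^{-j}\le\delta$. Hence (12) gives

$$E[h_{n_k}(X)S(D\cap C)\xi_0(e)]\ge\rho-15\delta=\rho/4.$$

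Since $X$ is ergodic, the left side converges to $E[E(\varphi\mid X_C)S(D\cap C)\xi_0(e)]$, which is zero by (8). This contradiction establishes Theorem 2.

For the corollary, the argument in case (iii) applies to every alphabet. If $G$ does not have property (T), work in one track and choose distinct $c_1,c_2,\dots$ with $\|b(c_n)\|\ge n$ and $c_n\ne c_mc_1^{\pm1}$ for $m<n$. Let $C=\{c_1,c_2,\dots\}$ and $T=\{e\}$. No translate of $\{e,c_1\}$ lies in $C$, and $b$ is unbounded on $C$. The proof above therefore shows, for every alphabet, that $(C,T)$ is not weakly estimable from $V$.

## 5. Proof of Theorem 3.

Assume (a). In case (i), Theorem 1 gives (b). In case (ii), use the ratio estimator of Section 4 with $M_nf=n^{-1}\sum_{l=l_0+1}^{l_0+n}f\circ\theta_{-l}$, where $l_0$ is so large that only negative times are read. Birkhoff's theorem gives (b).

Assume (b), and let $|\varphi|\le1$. We may suppose that $|h_n|\le1$ and, after slowing the scheme down, that $h_n$ depends only on $X_{-n}^{-1}$. The errors

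$$e_n=|h_n-E(\varphi\mid X_{C(n)})|$$

are uniformly bounded and tend to zero almost surely. Maker's ergodic theorem [14] states that in this situation $N^{-1}\sum_{n\le N}e_n(\theta_nX)\to0$ almost surely. A bounded nonnegative sequence has averages tending to zero if and only if it tends to zero along a set of density one. Thus (c) holds with $f_n(X_0^{n-1})=h_n(\theta_nX)$. (This passage from static to dynamic estimates is standard; see [15].)

Assume (c). We may take $|f_n|\le1$. Put $h_n=f_n(X_{-n}^{-1})$ and define $e_n$ as above. Bounded convergence and stationarity give $N^{-1}\sum_{n\le N}Ee_n\to0$. Together with martingale convergence, this shows that $N^{-1}\sum_{n\le N}h_n\to E(\varphi\mid X_C)$ in $L^1$. So $(C,T)$ is weakly estimable from $V$. The group $\mathbb Z$ has the Haagerup property and not property (T), so Theorem 2 gives (a). This proves Theorem 3.

The static autoregression problem of [11] asks only for the conditional mean $E(X_0\mid X_{-N}^{-1})$ of a real process. For $D=\{-N,\dots,0\}$, the function $\varphi$ of Section 4 is a function of $X_0$ with values $\pm1$. Let $\iota$ be a Borel injection of $A$ into $[0,1)$. Then $\iota+\varphi$ is also injective. A universal estimator of the conditional mean could be applied to the two bounded processes $(\iota+\varphi)(X_n)$ and $\iota(X_n)$, and the difference would estimate $E(\varphi\mid X_{-N}^{-1})$. Hence there is no such estimator, even in probability.

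## 6. Proof of Theorem 4.

Suppose that $C$ contains arbitrarily long intervals. Then condition (a) of Theorem 1 holds with $T=\{1,2,\dots\}$. We use the estimator (5) with $\varphi_k=\min(\sigma,k)$.

Let $\tau=\inf\{t\ge0:X_{-t}=0\}$, and fix $c\in C$. If $X_c=0$ and $X_1=\dots=X_l=1$, then the distance from $l$ back to the last zero lies between $l$ and $l+|c|$. By stationarity,

$$E(\sigma1_{\{X_c=0\}})=\sum_{l\ge1}P(X_c=0,\ X_1=\dots=X_l=1)\le\sum_{l\ge1}P(l\le\tau\le l+|c|)\le|c|+1.$$

Lemma 1 applies with $B=\{X_c=0\}$, and shows that $h_n\to E(\sigma\mid X_C)<\infty$ almost surely on this event.

These events cover almost all of the space. Indeed, for every $l$, the probability that $X_c=1$ for all $c\in C$ is at most $P(X_1=\dots=X_l=1)$. This tends to zero because the process is ergodic and $P(X_0=0)>0$.

Now suppose that $C$ contains no interval of some length $L\ge2$. Take $D=\{1,\dots,L\}$ and the processes $X^\pm$ of Section 3, writing the symbol $0$ for the sign $-1$. They are finitely dependent and have $P(X_0=0)>0$, so $\sigma$ has an exponential tail for both.

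Let $\nu_l$ be the number of blocks contained in $[1,l]$. By $(*)$,

$$P^+(\sigma\ge l)=2^{-l}E2^{\nu_l},\qquad P^-(\sigma\ge l)=2^{-l}P(\nu_l=0).$$

Hence $E^+\sigma>E^-\sigma$. Since $X_C$ has the same law for both processes, a scheme on $C$ which converged in probability for both would have the same limit for both. That limit would have both $E^+\sigma$ and $E^-\sigma$ as its mean. This is impossible, and Theorem 4 follows.

## 7. Proof of Theorem 5.

Clearly (a) implies (b). Assume (b), with $0\le h_n\le1$, and let $R=\int P\,\pi(dP)$ be a mixture. By bounded convergence, $\{h_n\}$ is a Cauchy sequence in $L^1(R)$. For every event $B$ determined by finitely many $Z_i$, its limit $f$ satisfies

$$E_R[(f-Y)1_B]=\lim_n\int E_P[(h_n-Y)1_B]\,\pi(dP)=0.$$

Thus $f=E_R(Y\mid Z)$. Given two mixtures, choose a subsequence of $\{h_n\}$ which converges almost surely under both. Its upper limit is a common version, and (c) holds.

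Now assume (c). We replace Lemma 2 by a separation argument, of the kind used for tests since Kraft [12]. Let $\mathcal K\subset\mathcal P$ be compact, and let $\mathcal B$ be the finite partition determined by $Z_1,\dots,Z_n$. For each $[0,1]$-valued function $f$ of finitely many $Z_i$, put

$$\Phi_f(P,B)=E_P[(f-Y)1_B].$$

The functions $\Phi_f$ form a convex subset of $C(\mathcal K\times\mathcal B)$. We claim that its closure in the uniform norm contains zero.

If it does not, the Hahn–Banach and Riesz theorems give a signed measure on $\mathcal K\times\mathcal B$ against which every $\Phi_f$ has integral at least 1. Take its positive and negative parts on each $\mathcal K\times\{B\}$, and normalize those that are nonzero. We obtain mixtures $R_1,\dots,R_s$, atoms $B_i\in\mathcal B$ and real numbers $\alpha_i$ such that

$$\sum_{i=1}^s\alpha_iE_{R_i}[(f-Y)1_{B_i}]\ge1\qquad\text{for all such }f.\tag{13}$$

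Let $R$ be the average of the $R_i$, and let $f_N=E_R(Y\mid Z_1,\dots,Z_N)$, with value $0$ on null atoms. Then $f_N\to E_R(Y\mid Z)$ almost surely under $R$, and hence under each $R_i$, since $R_i\ll R$. By (c), applied to $R$ and $R_i$, the limit is also a version of $E_{R_i}(Y\mid Z)$. So with $f=f_N$ every term in (13) tends to zero. This contradiction proves the claim.

Let compact sets $\mathcal K_k$ increase to $\mathcal P$. Put $n_0=1$, and write $\mathcal F_k=\sigma(Z_1,\dots,Z_{n_k})$. Given $n_{k-1}$, the claim provides an $n_k>n_{k-1}$ and an $\mathcal F_k$-measurable $\hat Y_k$ with values in $[0,1]$ such that

$$E_P|E_P(\hat Y_k-Y\mid\mathcal F_{k-1})|\le2^{-k}\qquad\text{for all }P\in\mathcal K_k.$$

For each $P\in\mathcal P$, inequality (3) therefore holds with $Y_k=Y$ for all large $k$, which is all that the proof of Lemma 1 uses. Put $h_n=k^{-1}\sum_{j\le k}\hat Y_j$ for $n_k\le n<n_{k+1}$, and $h_n=0$ for $n<n_1$. These functions satisfy (a), and Theorem 5 is proved.
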